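# Twisted cosecant sums of arbitrary complex order: evaluation, closed forms and algebraic independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgenson, Karlsson and Smajlović evaluated the shifted and twisted sums of even powers of the cosecant in terms of Chebyshev polynomials. We extend their theorem to all complex powers, with a remainder that vanishes for even powers and is exponentially small uniformly in the twist and the shift. We then determine exactly which powers admit a closed form: the positive even integers and the non-positive integers. For every other power, the sum satisfies no algebraic recurrence in the number of terms. Finally, we find all algebraic relations among these sums. In particular, the sequences $\sum_{j=1}^{m-1}\csc^{p}(\pi j/m)$, $p=1,3,5,\dots$, are algebraically independent.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$. For $m\ge2$, $p\in\mathbb C$, $r\in\mathbb Z$ and $0\le\beta<1$, put

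$$
Z_m(p,r,\beta)=\frac1m\sum_{\substack{j\in\mathbb Z\\0<j+\beta<m}}e\Big(\frac{r(j+\beta)}m\Big)\Big(2\sin\frac{\pi(j+\beta)}m\Big)^{-p}. \tag{1}
$$

Replacing $r$ by $r+m$ multiplies this by $e(\beta)$. Throughout, $\sigma=\operatorname{Re}p$, and powers take their principal values.

### 1.1 Previous results

For $0\le r<m$ let

$$
Q(x)=\frac{U_{m-r-1}(x)+e(\beta)U_{r-1}(x)}{T_m(x)-\cos2\pi\beta},
$$

where $T_n,U_n$ are the Chebyshev polynomials and $U_{-1}=0$. The main theorem of Jorgenson, Karlsson and Smajlović [JKS, Theorem 1] is equivalent to

$$
Z_m(2n,r,\beta)=2\cdot4^{-n}\,[s^{n-1}]\,Q(1-2s)\qquad(n\ge1), \tag{2}
$$

where the bracket extracts a Laurent coefficient at $s=0$. The best other results known to me are the following.

* **Even powers.** Dowker [Do] evaluated the case $\beta=0$. Liu and Xin [LX] and Bayad and Rihane [BR] recently obtained Bernoulli-type formulas for twisted sums of all positive integer powers of the cotangent. These give (1) for positive even $p$.
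* **General powers, no twist.** Following Watson [Wa], asymptotic expansions for $r=\beta=0$ were found in [BHS, FK]. Karlsson and Müller [KM] treat $r=0$ with fixed $\beta$. They note that their remainder is not controlled in $\beta$.
* **The first power.** Representations and expansions for $p=1$ are due to Blagouchine and Moreau [BM] with a shift, and to Blagouchine [Bl] with a twist.
* **Negative powers.** For $p<0$ and $\beta=0$, a series of gamma quotients for (1) appears in [MCNN].

No closed form is known for odd positive $p$; see the survey in [Bl]. I know of no earlier proof that none exists.

### 1.2 New results

Put

$$
s_p=\frac{\sin(\pi p/2)}\pi,\qquad c_p=s_p\Gamma(1-p),\qquad G(w)=\frac{\Gamma(w+p/2)}{\Gamma(w+1-p/2)},
$$

$$
h_r(t)=e^{-rt}\Big(\frac{t}{2\sinh(t/2)}\Big)^p=\sum_{n\ge0}h_{r,n}t^n .
$$

Note that $h_{-r,n}=(-1)^nh_{r,n}$. At integer $p$, the right-hand sides in the next theorem are read as limits in $p$.

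**Theorem 1 (all complex powers).**

(a) *For $0\le r<m$ and $\sigma>0$,*

$$
Z_m(p,r,\beta)=s_p\ \mathrm{f.p.}\!\int_0^\infty\frac{Q(\cosh t)\sinh t}{(2\sinh(t/2))^{p}}\,dt .
$$

*Here f.p. means that the integral over $(0,1)$ is continued meromorphically from $\sigma<0$. The case $p=2n$ is (2).*

(b) *Let $p\in\mathbb C$, $|r|\le m/2$, and suppose $\mu:=m-|r|-|p|-1>0$. Let $\Lambda(s)$ be the meromorphic continuation of $\sum_{k\ne0}e(-k\beta)|k+r/m|^{-s}$. For every integer $N\ge\max(1,\sigma+1)$,*

$$
Z_m(p,r,\beta)=c_pG(|r|)+s_p\sum_{n<N}h_{0,n}\Gamma(n+1-p)\Lambda(n+1-p)\,m^{p-1-n}+R. \tag{3}
$$

*For each $0<\varrho<2\pi$,*

$$
|R|\le C(p,\varrho)\,|s_p|\,\Gamma(N+1-\sigma)\,(\varrho\mu)^{\sigma-1-N}.
$$

*Thus $R=0$ for even $p$. For any $p$, the choice $N=\lfloor\varrho\mu\rfloor$ gives $R=O(e^{-\varrho(m-|r|)})$ as $m\to\infty$, uniformly in $r$ and $\beta$.*

The next two theorems are the main results. In them $(p,r,\beta)$ is fixed and $m$ varies. Let

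$$
\mathcal E=\{2,4,6,\dots\}\cup\{0,-1,-2,\dots\}.
$$

Call a function *tame* if it has both of the following properties.

* It is holomorphic and of polynomial growth in some right half-plane.
* It continues meromorphically to the upper and lower half-planes, and from each of them across a dense open subset of $\mathbb R$.

Tame functions form a ring that is stable under $z\mapsto z\pm1$. It contains the rational functions, $z^\alpha$, $\log z$, $e^{a/z}$, $\cot(a/z)$, $\Gamma(z+a)/\Gamma(z+b)$, the polygamma functions, and the Hurwitz zeta functions $z\mapsto\zeta(s,z)$.

**Theorem 2 (classification of closed forms).** *Write $Z_m=Z_m(p,r,\beta)$.*

(a) *If $p\in\mathcal E$, then for large $m$, $Z_m$ is a rational function of $m$, $e^{\pi i/m}$ and $e^{\pi i\beta/m}$.*

(b) *Let $p\notin\mathcal E$, and let $P(z;x_0,\dots,x_d)$ be a nonzero polynomial in $x_0,\dots,x_d$ with tame coefficients. Then the large integers $m$ with*

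$$
P(m;Z_m,Z_{m+1},\dots,Z_{m+d})=0
$$

*satisfy $\sum1/m<\infty$.*

So for $p\notin\mathcal E$ there is no tame closed form, even along an arithmetic progression. There is also no linear or nonlinear algebraic recurrence with polynomial coefficients.

Let $\mathcal K$ be the ring of germs, as $m\to\infty$, of finite sums of sequences $m^\alpha(\log m)^jf(1/m)$. Here $\alpha\in\mathbb C$, $j\in\mathbb Z_{\ge0}$, and $f$ is a convergent power series. Define

$$
\begin{aligned}
X_m(p,\beta)&=Z_m(p,0,\beta), && p\notin\mathcal E,\quad 0\le\beta\le\tfrac12,\\
Y_m(p,\beta)&=Z_m(p,1,\beta)-Z_m(p,-1,\beta), && p\notin\mathcal E\cup\{1\},\quad 0<\beta<\tfrac12 .
\end{aligned}
$$

**Theorem 3 (all algebraic relations).** *Every sequence $Z_m(p,r,\beta)$ is an element of $\mathcal K$ plus a finite $\mathbb C$-linear combination of the sequences $X$ and $Y$. The sequences $X$ and $Y$, taken all together, are algebraically independent over $\mathcal K$.*

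*Moreover, if a nonzero polynomial in them over $\mathcal K$ involves only real $p$ and real $\alpha$, then it vanishes for only finitely many $m$.*

**Corollary.** *A nonzero complex polynomial in $m$, $\log m$ and the sums $\sum_{j=1}^{m-1}\csc^{p}(\pi j/m)$, $p=1,3,5,\dots$, vanishes for only finitely many $m$.*

This is the analogue, for the cycle graphs, of the conjectured algebraic independence of the odd zeta values. It concerns sequences and says nothing about the numbers $\zeta(2n+1)$ themselves.

Theorem 3 also applies to periodic weights. If $\chi$ has period $H$, then

$$
\sum_{j=1}^{Hm-1}\chi(j)\Big(2\sin\frac{\pi j}{Hm}\Big)^{-p}=m\sum_{a=0}^{H-1}\chi(a)Z_m(p,0,a/H).
$$

This is transcendental over $\mathcal K$ whenever $p\notin\mathcal E$ and $\chi$ is not odd. Examples are the alternating sums and the discrete $L$-functions of even Dirichlet characters.

### 1.3 Sources of the methods

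Theorem 1(a) is a form of the classical Mellin formula for complex powers of an operator in terms of its resolvent. For Theorems 2 and 3 we continue $Z_m$ to complex $m$ and prove a reflection formula involving a Lambert series. This is modelled on the period functions of Eisenstein series [LZ, BC]. Uniqueness theorems of Carlson type were used to rule out recurrences in [BGKL]. The derivation in Section 5 is Écalle's alien derivation (see [MS]); we construct it directly.

## 2. Proof of Theorem 1

Let $N\ge1$ be an integer with $N>\sigma$. For $\operatorname{Re}w>0$ and $\operatorname{Re}(w+r+p/2)>0$, put

$$
\rho_{r,N}(w)=s_p\int_0^\infty t^{-p}\Big(h_r(t)-\sum_{n<N}h_{r,n}t^n\Big)e^{-wt}\,dt .
$$

This is holomorphic in $(p,w)$.

**Lemma 2.1.** *The function $\rho_{r,N}$ continues meromorphically to $\mathbb C\setminus(-\infty,0]$ by*

$$
\rho_{r,N}(w)=c_pG(w+r)-s_p\sum_{n<N}h_{r,n}\Gamma(n+1-p)w^{p-1-n}, \tag{4}
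$$

*with a limit taken when $p$ is a positive integer. Let $0\le\vartheta_0<\pi/2$, $0<\varrho<2\pi\cos\vartheta_0$ and $b=|p|+|r|+1$. If $|\vartheta|\le\vartheta_0$ and $\operatorname{Re}(we^{i\vartheta})>b$, then*

$$
|\rho_{r,N}(w)|\le C|s_p|\,\varrho^{-N}\Gamma(N+1-\sigma)\big(\operatorname{Re}(we^{i\vartheta})-b\big)^{\sigma-1-N}. \tag{5}
$$

*The constant is independent of $N,w,\vartheta$ and locally bounded in $p$.*

*Proof.* For $\sigma<1$, substituting $x=e^{-t}$ in the beta integral gives

$$
\int_0^\infty t^{-p}h_r(t)e^{-wt}dt=\Gamma(1-p)G(w+r). \tag{6}
$$

This proves (4) for $\sigma<1$, and then in general by continuation in $p$. At a positive integer $p$, the right side of (4) has at most a simple pole in $p$. Its residue is meromorphic in $w$ and vanishes for large $\operatorname{Re}w$, so it vanishes identically. Hence the limit exists.

The closed $\varrho$-neighbourhood of the sector $|\arg u|\le\vartheta_0$ is convex and avoids $2\pi i\mathbb Z\setminus\{0\}$. On it $h_r$ is holomorphic and $|h_r(u)|\le Ce^{(b-1)|u|}$. For $t$ in the sector, integrate around the boundary of the $\varrho$-neighbourhood of $[0,t]$:

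$$
\Big|h_r(t)-\sum_{n<N}h_{r,n}t^n\Big|=\Big|\frac{t^N}{2\pi i}\oint\frac{h_r(u)\,du}{u^N(u-t)}\Big|\le C\varrho^{-N}|t|^Ne^{b|t|}.
$$

Rotating the path in the definition of $\rho_{r,N}$ to $\arg t=\vartheta$ gives (5). ∎

In particular, for each $\varepsilon>0$,

$$
|\rho_{r,N}(w)|\le CA^NN!\,|w|^{\sigma-1-N}\qquad(|\arg w|\le\pi-\varepsilon,\ |w|\ge w_0), \tag{7}
$$

with $C,A,w_0$ independent of $N$.

*Proof of Theorem 1(b).* First let $-1<\sigma<0$. The function $|2\sin\pi x|^{-p}$ is continuous and vanishes at the integers. By Cauchy's beta integral and the reflection formula for $\Gamma$, its $n$th Fourier coefficient is

$$
\frac{(-1)^n\Gamma(1-p)}{\Gamma(1-p/2+n)\Gamma(1-p/2-n)}=c_pG(|n|)=O(|n|^{\sigma-1}).
$$

The Fourier series therefore converges absolutely. Inserting it in (1) gives

$$
Z_m(p,r,\beta)=c_p\sum_{k\in\mathbb Z}e(-k\beta)\,G(|r+km|). \tag{8}
$$

Let $|r|<m$, and apply (4), with twist $0$, to each term with $k\neq0$. This gives (3) with

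$$
R=\sum_{k\ne0}e(-k\beta)\rho_{0,N}(|r+km|).
$$

By (5), this series is holomorphic in the strip $-2(m-|r|)<\sigma<N$. Since $Z_m$ is entire in $p$, (3) holds throughout that strip.

Under the hypotheses of (b), we have $|r+km|-|p|-1\ge|k|\mu$ and $\sum_{k\ne0}|k|^{\sigma-1-N}\le\pi^2/3$. So (5) with $\vartheta_0=0$ gives the bound on $R$. The last assertion follows from Stirling's formula. ∎

*Proof of Theorem 1(a).* Put $W(t)=\sum_{k\ne0}e(-k\beta)e^{-|r+km|t}$. Summing two geometric series, as in [JKS], gives

$$
e^{-rt}+W(t)=\frac{\sinh((m-r)t)+e(\beta)\sinh(rt)}{\cosh mt-\cos2\pi\beta}=Q(\cosh t)\sinh t .
$$

Let $0<\sigma<N$ and $p\notin\mathbb Z$. The beta integral, the gamma integral and continuation in $p$ give

$$
\mathrm{f.p.}\!\int_0^\infty t^{-p}h_0(t)e^{-rt}dt=\Gamma(1-p)G(r),
$$

$$
\mathrm{f.p.}\!\int_0^\infty t^{n-p}W(t)\,dt=\Gamma(n+1-p)\Lambda(n+1-p)m^{p-1-n}.
$$

Also $R=s_p\int_0^\infty t^{-p}\big(h_0(t)-\sum_{n<N}h_{0,n}t^n\big)W(t)\,dt$. Substituting these in (3), which was proved for all $|r|<m$, gives the formula in (a).

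As $p\to2n$ we have $s_p\sim(-1)^n(p-2n)/2$ and $\int_0^1t^{2n-1-p}dt=1/(2n-p)$. Hence

$$
Z_m(2n,r,\beta)=\frac{(-1)^{n-1}}2\operatorname*{Res}_{t=0}\frac{Q(\cosh t)\sinh t}{(2\sinh(t/2))^{2n}} .
$$

The two-to-one substitution $s=-\sinh^2(t/2)$ turns this into (2). ∎

## 3. Complex $m$ and a reflection formula

Fix $p\notin\mathcal E$, $\beta$, and an integer $N\ge1$ with $N>\sigma$. Let

$$
L_n=\sum_{k\ge1}\big(e(-k\beta)+(-1)^ne(k\beta)\big)k^{p-1-n},
$$

continued meromorphically in $p$. Define

$$
\begin{aligned}
M_r(z)&=c_pG(|r|)+s_p\sum_{n<N}h_{r,n}\Gamma(n+1-p)L_nz^{p-1-n},\\
R_r(z)&=\sum_{k\ge1}\big(e(-k\beta)\rho_{r,N}(kz)+e(k\beta)\rho_{-r,N}(kz)\big).
\end{aligned}
$$

By (7), $R_r$ is meromorphic on $\mathbb C\setminus(-\infty,0]$. It is holomorphic and bounded in a right half-plane.

Apply (4) to the terms $G(km\pm r)$ of (8), and continue in $p$ as before. This gives

$$
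Z_m(p,r,\beta)=M_r(m)+R_r(m)\qquad\text{for all large }m. \tag{9}
$$

At an integer $p$, the Laurent coefficients of $M_r(z)$ with respect to $p$ are finite linear combinations of terms $z^a(\log z)^j$. By (9), those in the polar part vanish at all large integers, hence identically. So for every $p\notin\mathcal E$, $M_r$ is a finite linear combination of terms $z^\alpha(\log z)^j$.

For $\operatorname{Im}z>0$ put

$$
q=e(z),\qquad \omega=e^{\pi ip},\qquad \delta=\omega-\omega^{-1},\qquad \kappa=-\frac{2i\sin(\pi p/2)}{\Gamma(p)} .
$$

As a function of $p$, $\kappa$ vanishes exactly on $\mathcal E$.

**Proposition 3.1.** *For $\operatorname{Im}z>0$,*

$$
R_r(z)+\omega R_{-r}(-z)=\kappa\sum_{k\ge1}D_k(z)\frac{\omega q^k}{1-\omega q^k}, \tag{10}
$$

*where $D_k(z)=e(-k\beta)G(-kz-r)+e(k\beta)G(-kz+r)$.*

*Proof.* The reflection formula for $\Gamma$ gives

$$
\frac{G(w)}{G(-w)}=\frac{\sin\pi(p/2-w)}{\sin\pi(p/2+w)}=\sin(\pi p)\cot\pi(w+p/2)-\cos\pi p .
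$$

Use $\cot\pi x=-i-2i\,e(x)/(1-e(x))$ and $r\in\mathbb Z$ to obtain

$$
G(w+r)+\omega G(-w-r)=-\delta\,\frac{\omega e(w)}{1-\omega e(w)}\,G(-w-r). \tag{11}
$$

For $\operatorname{Im}w>0$ we have $\omega(-w)^{p-1-n}=-(-1)^nw^{p-1-n}$. So the finite sums in (4) cancel in $\rho_{r,N}(w)+\omega\rho_{-r,N}(-w)$. Since $-\delta c_p=\kappa$, summing over $w=kz$ proves (10) for $p\notin\mathbb Z$. Odd positive $p$ follow by continuity. ∎

## 4. Proof of Theorem 2

**Lemma 4.1.** *Let $\alpha\in\mathbb R$ have order $H$ in $\mathbb R/\mathbb Z$, with $H=0$ if $\alpha$ is irrational. Let $I$ be a bounded open interval. For every large integer $\ell$ there is $\theta\in I$ such that, for $k\in\mathbb Z$,*

$$
k\theta\equiv\alpha\pmod 1\iff k\in\ell(1+H\mathbb Z).
$$

*Proof.* If $\alpha$ is irrational, take any $\theta=(\alpha+j)/\ell\in I$ with $j\in\mathbb Z$.

If $\alpha=a/H$ in lowest terms, take $\theta=j/(H\ell)\in I$ with $j\equiv a\pmod H$ and $\gcd(j,\ell)=1$. By inclusion–exclusion there are at least $|I|\varphi(\ell)-d(\ell)$ such $j$, where $d$ is the divisor function. This is positive for large $\ell$. Then $\theta$ has order $H\ell$, and $\ell\theta\equiv\alpha$. ∎

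**Proposition 4.2 (natural boundary).** *Let $p\notin\mathcal E$ and $\operatorname{Im}p\le0$. Then $R_r$ cannot be continued meromorphically from the upper half-plane across any point of $(-\infty,0)$.*

*Proof.* Suppose it continues to a disc $\Omega$ centred on the negative axis, with closure in the left half-plane. By Stirling's formula there is $k_0$ such that, for $k\ge k_0$, $D_k$ is holomorphic on $\Omega$ and

$$
D_k(z)=(-kz)^{p-1}\big(2\cos2\pi k\beta+O(1/k)\big) \tag{12}
$$

uniformly there. The function $R_{-r}(-z)$ and each single term of the series in (10) are meromorphic on $\Omega$. Since $\kappa\neq0$, the function

$$
E(z)=\sum_{k\ge k_0}D_k(z)\frac{\omega q^k}{1-\omega q^k}
$$

continues meromorphically to $\Omega$. Passing to a smaller disc with real centre, we may assume that $E$ is holomorphic on $\Omega$. Put $I=\Omega\cap\mathbb R$.

We will use the fact that, for any real $x$, there are integers $\ell\to\infty$ with $e(\ell x)\to1$.

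*Case 1: $\operatorname{Im}p<0$.* Take $\ell$ large with $e(\ell\beta)$ close to $1$. Choose $n\in\mathbb Z$ with $z_0=(n-p/2)/\ell\in\Omega$. Then $\operatorname{Im}z_0>0$ and $\omega e(\ell z_0)=1$, while $|\omega e(kz_0)|\neq1$ for $k\ne\ell$. By (12), $D_\ell(z_0)\neq0$. So $E$ has a pole at $z_0$, a contradiction.

In the other cases $p$ is real and $|\omega|=1$. We take $z=\theta+iy$ with $\theta\in I$ and let $y\downarrow0$.

*Case 2: $p>1$.* Write $E=\sum_{l\ge1}\omega^l\sum_{k\ge k_0}D_kq^{kl}$. The inner sum is $O((ly)^{-p})$, uniformly in $l$. For real $\xi$,

$$
\lim_{t\downarrow0}t^p\sum_{k\ge1}k^{p-1}e(k\xi)e^{-kt}=\Gamma(p)\,\mathbf 1_{\xi\in\mathbb Z}.
$$

This follows from Riemann sums if $\xi\in\mathbb Z$, and from partial summation otherwise. For fixed $l$, the error term in (12) contributes $O(y^{1-p})$. Dominated convergence now gives

$$
0=\lim_{y\downarrow0}(2\pi y)^pE(\theta+iy)=\Gamma(p)|\theta|^{p-1}\sum_{l\ge1}\frac{\omega^l}{l^p}\big(\mathbf 1_{l\theta\equiv\beta}+\mathbf 1_{l\theta\equiv-\beta}\big).
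$$

Choose $\theta$ by Lemma 4.1 with $\alpha=\beta$. For all large $\ell$ we obtain

$$
\sum_{d\in1+H\mathbb Z,\ d\ne0}\omega^{\ell|d|}|d|^{-p}=0.
$$

As $\ell\to\infty$ with $\omega^\ell\to1$, the left side tends to a positive number. This is a contradiction.

*Case 3: $p<1$.* The $k$th term of $yE$ is $O(k^{p-2})$, because $|\omega q^k/(1-\omega q^k)|\le1/(2\pi ky)$. Dominated convergence gives

$$
0=\lim_{y\downarrow0}2\pi yE(\theta+iy)=\sum_{k\ge k_0,\ k\theta\equiv-p/2}\frac{D_k(\theta)}k .
$$

Choose $\theta$ by Lemma 4.1 with $\alpha=-p/2$ and $\ell\ge k_0$. By (12),

$$
\sum_{d\in1+H\mathbb Z,\ d\ge1}d^{p-2}\big(2\cos2\pi\ell d\beta+O(1/\ell)\big)=0 .
$$

As $\ell\to\infty$ with $e(\ell\beta)\to1$, the left side again has a positive limit, a contradiction.

*Case 4: $p=1$.* Here $G=1$, $\omega=-1$ and $D_k=2\cos2\pi k\beta$. Choose $\theta$ by Lemma 4.1 with $\alpha=1/2$ and $\ell\ge k_0$. Split $E$ into residue classes of $k$ modulo $2\ell$. The class $k\equiv\ell$ contributes

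$$
S(y)=\sum_{d\ge1\text{ odd}}\frac{2\cos2\pi\ell d\beta}{e^{2\pi\ell dy}-1}.
$$

On any other class, $\xi=e(k\theta)\ne-1$ is constant. The terms there are $D_k\,g(2\pi ky)$, where $g(t)=-\xi e^{-t}/(1+\xi e^{-t})$. This function is $O(e^{-t})$ and has bounded variation on $[0,\infty)$.

If $\beta$ is rational, take $\ell\beta\in\mathbb Z$. Then $yS(y)\to\infty$, while the other classes contribute $O(1/y)$.

If $\beta$ is irrational, then $D_k$ has bounded partial sums along each class. So the other classes contribute $O(1)$. Since $t/(e^t-1)$ is monotone and bounded, Abel's test gives

$$
2\pi\ell y\,S(y)\longrightarrow\sum_{d\ge1\text{ odd}}\frac{2\cos2\pi\ell d\beta}d=\log|\cot\pi\ell\beta|\neq0 .
$$

In both situations $E(\theta+iy)$ is unbounded, a contradiction. ∎

*Proof of Theorem 2.* (a) For $p=2n$ this follows from (2), with $r+m$ in place of $r$ if $r<0$. Indeed, each Taylor coefficient of $T_j$ or $U_j$ at $1$ is a polynomial in $j$. For an integer $p\le0$, the function $e(rx)(2\sin\pi x)^{-p}$ is a Laurent polynomial in $e^{\pi ix}$. So (1) is a finite combination of geometric sums.

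(b) We have $\overline{Z_m(p,r,\beta)}=Z_m(\bar p,-r,\beta)$, and $g\mapsto\overline{g(\bar z)}$ preserves tameness. So we may assume $\operatorname{Im}p\le0$.

Put $Z=M_r+R_r$. The function $P(z;Z(z),\dots,Z(z+d))$, divided by a power of $z$, is bounded and holomorphic in a right half-plane. If it is not identically zero, the Blaschke condition shows that its integer zeros satisfy $\sum1/m<\infty$. By (9), it therefore suffices to exclude an identity

$$
P(z;Z(z),\dots,Z(z+d))\equiv0,\qquad P\ne0.
$$

Take such an identity with $d$ minimal. By minimality and the shift $z\mapsto z-1$, no nonzero polynomial in $x_1,\dots,x_d$ alone gives an identity. Hence $P$ involves $x_0$, and its leading coefficient in $x_0$ remains nonzero after substituting $x_j=Z(z+j)$.

Continue the identity to the upper half-plane. Choose a small disc $\Omega\subset\{-1<\operatorname{Re}z<0\}$, with real centre, to which the coefficients of $P$ continue from above. The functions $Z(z+1),\dots,Z(z+d)$ are meromorphic on $\Omega$. So $Z$, restricted to the upper half of $\Omega$, is algebraic over the field of meromorphic functions on $\Omega$.

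Its monic minimal polynomial has nonzero discriminant. Choose a real point of $\Omega$ at which the coefficients are finite and the discriminant is nonzero. All roots are holomorphic near that point, so $Z$ continues across it. Then so does $R_r=Z-M_r$, contradicting Proposition 4.2. ∎

## 5. Proof of Theorem 3

### 5.1 Spanning

There are polynomials $A,B$ with

$$
e(rx)=A(4\sin^2\pi x)+2i\sin(2\pi x)\,B(4\sin^2\pi x).
$$

So $Z_m(p,r,\beta)$ is a linear combination of sums of the forms defining $X$ and $Y$, with exponents $p,p-2,p-4,\dots$.

The substitution $x\mapsto1-x$ gives $Z_m(p,r,1-\beta)=Z_m(p,-r,\beta)$, with the shift read modulo $1$. This reduces us to $\beta\le1/2$, and shows that the sums of type $Y$ vanish for $\beta\in\{0,1/2\}$.

Exponents in $\mathcal E$ give elements of $\mathcal K$, by Theorem 2(a). So does type $Y$ with $p=1$, whose summand is $2i\cos\pi x$. This proves the first assertion.

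### 5.2 Linear independence of some divisor sums

For $p\notin\mathcal E$ put

$$
\nu_p(l)=\frac{\sin\pi pl}{l\sin\pi p},
$$

read as $(-1)^{l-1}$ for odd $p$. Thus $\nu_p(1)=1$. By an *exponential sum* we mean a finite linear combination of functions $t\mapsto e(\alpha t)$ with $\alpha\in\mathbb C$.

**Lemma 5.1.** *Let $B_u$ be exponential sums, indexed by finitely many $u\in\mathbb C$. If $\sum_ut^uB_u(t)=0$ for all large primes $t$, then $B_u(1)=B_u(-1)=0$ for every $u$.*

*Proof.* Choose $H\ge1$ so that every rational difference of two frequencies lies in $H^{-1}\mathbb Z$. Fix $\epsilon=\pm1$. For integers $t\equiv\epsilon\pmod H$, we can write $B_u(t)=\sum_\alpha a_{u,\alpha}e(\alpha t)$, where $\alpha$ runs over a fixed set whose elements are pairwise incongruent modulo $\mathbb Q$. It suffices to show that all $a_{u,\alpha}$ vanish.

Suppose not. Among the nonzero terms, choose $(u_0,\alpha_0)$ with $\operatorname{Im}\alpha_0$ least and, subject to that, $\operatorname{Re}u_0$ greatest. Dividing by $t^{u_0}e(\alpha_0t)$ gives

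$$
a_{u_0,\alpha_0}+\sum_ja_j\,t^{i\tau_j}e(\xi_jt)=o(1)
$$

along primes $t\equiv\epsilon\pmod H$. Here $\tau_j,\xi_j$ are real, and either $\xi_j$ is irrational or $\xi_j=0\ne\tau_j$.

For sums over these primes, the prime number theorem for progressions gives $\sum_{t\le x}\log t\sim x/\varphi(H)$. Vinogradov's theorem gives $\sum_{t\le x}e(\xi t)\log t=o(x)$ for irrational $\xi$; the congruence is detected by additive characters. See [IK, Chapters 5 and 13]. Partial summation then gives

$$
\sum_{t\le x}\frac{\log t}t\sim\frac{\log x}{\varphi(H)},\qquad \sum_{t\le x}t^{i\tau_j}e(\xi_jt)\frac{\log t}t=o(\log x).
$$

Averaging with the weights $(\log t)/t$ yields $a_{u_0,\alpha_0}=0$, a contradiction. ∎

**Lemma 5.2.** *The following functions of $n\ge1$ are, all together, linearly independent over $\mathbb C$:*

$$
\sum_{kl=n}k^{p-1}\cos(2\pi k\beta)\,\nu_p(l),\qquad \sum_{kl=n}k^{p-2}\sin(2\pi k\beta)\,\nu_p(l).
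$$

*Here $(p,\beta)$ ranges over the indices of $X$ in the first family, and over those of $Y$ in the second.*

*Proof.* Group a linear relation by the exponent $u$ of $k$. It becomes $\sum_uB_{u,n}(1)=0$ for all $n$, where

$$
B_{u,n}(t)=\sum_{kl=n}k^u\big(V_u^+(kt)\nu_{u+1}(l)+V_u^-(kt)\nu_{u+2}(l)\big).
$$

Here $V_u^+$ is a combination of the cosines and $V_u^-$ of the sines. Terms with inadmissible $p$ are absent; in particular $V_{-1}^\pm$ and $V_0^-$ are absent. The cosines are linearly independent on the positive integers, and so are the sines. It therefore suffices to prove $V_u^\pm(k)=0$ for all $k\ge1$.

Fix $n$ and apply the relation to $nt$, for primes $t\nmid n$. The factorizations of $nt$ are $(kt)\cdot l$ and $k\cdot(lt)$ with $kl=n$. As a function of $t$, $\nu_p(lt)$ is an exponential sum or $t^{-1}$ times one. Therefore

$$
\sum_ut^uB_{u,n}(t)+B'(t)+t^{-1}B''(t)=0
$$

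for some exponential sums $B',B''$.

By Lemma 5.1, $B_{u,n}(\pm1)=0$ for $u\notin\{0,-1\}$. Since $V_u^+$ is even and $V_u^-$ is odd, adding and subtracting gives

$$
\sum_{kl=n}k^uV_u^+(k)\nu_{u+1}(l)=\sum_{kl=n}k^uV_u^-(k)\nu_{u+2}(l)=0\qquad(n\ge1).
$$

As $\nu_p(1)=1$, induction on $n$ gives $V_u^\pm=0$ for these $u$. The original relation now reads $\sum_{kl=n}V_0^+(k)\nu_1(l)=0$, and the same induction gives $V_0^+=0$. ∎

### 5.3 A derivation on asymptotic series

A function $F$ has the *Gevrey expansion* $\sum_{n\ge0}a_nz^{d-n}$ on a region if there are $C,A$ such that, on that region,

$$
\Big|F(z)-\sum_{n<J}a_nz^{d-n}\Big|\le CA^JJ!\,|z|^{d-J}\qquad\text{for all }J\ge0.
$$

We use two standard facts [Ba, Chapter 4]. Gevrey expansions can be added and multiplied. On a sector at infinity of opening greater than $\pi$, a holomorphic function is determined by its Gevrey expansion (Watson's theorem).

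Let $K$ be the field of convergent Laurent series in $1/z$ with finitely many positive powers of $z$. Let $\mathcal A\subset\mathbb C((1/z))$ consist of the series $f$ that are, for large $|z|$, the Gevrey expansion both of a holomorphic function $f^+$ on $|\arg z|<3\pi/4$ and of a holomorphic function $f^-$ on $|\arg(-z)|<3\pi/4$. By the two facts, $\mathcal A$ is a $K$-algebra and the maps $f\mapsto f^\pm$ are well-defined homomorphisms. For $f\in K$ we have $f^+=f^-$ on the overlap.

For each $p\notin\mathcal E$ and each $\beta$ we define elements $\Phi_r$ and $\gamma_{r,k}$ of $\mathcal A$, suppressing $p,\beta$ from the notation.

By (4) and (7), applied with increasing truncation order, the function $\Phi_r^+(z)=z^{1-p}R_r(z)$ has the Gevrey expansion

$$
\Phi_r=s_p\sum_{n\ge N}h_{r,n}\Gamma(n+1-p)L_nz^{-n}.
$$

This series is invariant under $(r,z)\mapsto(-r,-z)$. Hence $\Phi_r\in\mathcal A$, with $\Phi_r^-(z)=(-z)^{1-p}R_{-r}(-z)$.

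Next, $w^{1-p}G(w+r)$ has a Gevrey expansion

$$
1+(p-1)r\,w^{-1}+\cdots \tag{13}
$$

that is invariant under $(r,w)\mapsto(-r,-w)$. For $p\notin\mathbb Z$ this follows from (4) and (7). For odd positive $p$ it holds because $G$ is a monic even polynomial of degree $p-1$. So for each $k\ge1$ there is $\gamma_{r,k}\in\mathcal A$ with

$$
\gamma_{r,k}^+(z)=z^{1-p}\big(e(-k\beta)G(kz+r)+e(k\beta)G(kz-r)\big),\qquad \gamma_{r,k}^-(z)=(-z)^{1-p}D_k(z).
$$

Put $\lambda_k=q^k/(1-\omega q^k)$. For $\operatorname{Im}z>0$ we have $(-z)^{1-p}=-\omega z^{1-p}$. Thus (10) and (11) become

$$
\Phi_r^+=\Phi_r^--\kappa\sum_{k\ge1}\lambda_k\gamma_{r,k}^-,\qquad \gamma_{r,k}^+=(1+\delta\lambda_k)\gamma_{r,k}^-. \tag{14}
$$

Let $\mathcal B\subset\mathcal A$ be the $K$-algebra generated by all the $\Phi_r$ and $\gamma_{r,k}$, for all $p\notin\mathcal E$ and all $\beta$.

**Lemma 5.3.** *With $q$ as a formal variable, there is a $K$-linear derivation $\Delta:\mathcal B\to\mathcal B[[q]]$ such that*

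$$
\Delta\Phi_r=-\kappa\sum_{k,l\ge1}\gamma_{r,k}\,\nu_p(l)\,q^{kl}.
$$

*Proof.* We claim that each $f\in\mathcal B$ determines a unique sequence $f_0=f,f_1,f_2,\dots$ in $\mathcal B$ with the following property. For every $J$ there is $A_J$ such that

$$
f^+(iy)=\sum_{n<J}f_n^-(iy)e^{-2\pi ny}+O(y^{A_J}e^{-2\pi Jy})\qquad(y\to\infty).
$$

For the generators, existence follows from (14) and Stirling's bound $|\gamma_{r,k}^-(iy)|\le Ck^{\sigma-1}$, which is uniform for large $y$. Existence passes to sums and products, since every $g^-$ with $g\in\mathcal A$ has polynomial growth. Uniqueness holds because a nonzero $g\in\mathcal A$ satisfies $g^-(iy)\sim ay^d$ for some $a\ne0$ and $d\in\mathbb Z$.

Hence $\mathfrak Sf=\sum f_nq^n$ is a homomorphism of $K$-algebras. Extend it to $\mathcal B[[q]]$ by $\mathfrak S\sum a_nq^n=\sum(\mathfrak Sa_n)q^n$. The operator $\mathfrak S-1$ raises the $q$-adic order, so we may define

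$$
\Delta=\sum_{n\ge1}\frac{(-1)^{n-1}}n(\mathfrak S-1)^n .
$$

Modulo any power of $q$, the operator $\mathfrak S^t=\sum_n\binom tn(\mathfrak S-1)^n$ is polynomial in $t$. The identity $\mathfrak S^t(fg)=\mathfrak S^tf\cdot\mathfrak S^tg$ holds for all integers $t\ge0$, hence as a polynomial identity. Differentiating at $t=0$ shows that $\Delta$ is a derivation. It vanishes on $K$.

By (14) and induction, $(\mathfrak S-1)^n\Phi_r=-\kappa\sum_k\delta^{n-1}\lambda_k^n\gamma_{r,k}$ for $n\ge1$. If $p\notin\mathbb Z$, then

$$
\sum_{n\ge1}\frac{(-\delta)^{n-1}\lambda_k^n}n=\frac1\delta\log\frac{1-\omega^{-1}q^k}{1-\omega q^k}=\sum_{l\ge1}\nu_p(l)q^{kl}.
$$

If $p$ is odd, then $\delta=0$. The left side is then $q^k/(1+q^k)$, which again equals the right side. ∎

### 5.4 Algebraic independence

To the sequence $X(p,\beta)$ attach the series $\Psi=\Phi_0$. To $Y(p,\beta)$ attach $\Psi=z(\Phi_1-\Phi_{-1})$. By (13),

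$$
\begin{aligned}
\gamma_{0,k}&=2k^{p-1}\cos2\pi k\beta+O(1/z),\\
z(\gamma_{1,k}-\gamma_{-1,k})&=-4i(p-1)k^{p-2}\sin2\pi k\beta+O(1/z).
\end{aligned}
$$

So, by Lemma 5.3, the coefficient of $q^n$ in $\Delta\Psi$ lies in $\mathbb C[[1/z]]$. Its constant term, as a function of $n$, is a nonzero multiple of the corresponding function in Lemma 5.2.

*The series $\Psi$ are algebraically independent over $K$.* Suppose not, and take a nonzero polynomial $P$ over $K$, of least total degree, with $P(\Psi_1,\dots,\Psi_d)=0$. Applying $\Delta$ gives

$$
\sum_i\partial_iP(\Psi)\,\Delta\Psi_i=0 .
$$

By minimality, the Laurent series $\partial_iP(\Psi)$ are not all zero. Multiply by a power of $z$ so that they all lie in $\mathbb C[[1/z]]$ and at least one has a nonzero constant term. Taking constant terms in $1/z$ gives a nontrivial linear relation among the functions of Lemma 5.2. This is impossible.

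*From series to sequences.* By (9), each of the sequences $X,Y$ equals an element of $\mathcal K$ plus $m^{p-1}\Psi^+(m)$ or $m^{p-2}\Psi^+(m)$, respectively. This is an invertible affine change of variables over $\mathcal K$. So a nonzero polynomial in the $X,Y$ over $\mathcal K$ takes the form

$$
F(m)=\sum_{\alpha,j}m^\alpha(\log m)^j\,\big(P_{\alpha,j}(\Psi)\big)^+(m).
$$

Here distinct $\alpha$ are incongruent modulo $\mathbb Z$, and the $P_{\alpha,j}$ are polynomials over $K$, not all zero.

For each nonzero $P_{\alpha,j}$, the series $P_{\alpha,j}(\Psi)$ is nonzero. Hence $(P_{\alpha,j}(\Psi))^+(m)=m^{n}(a+O(1/m))$ for some $n\in\mathbb Z$ and $a\neq0$. Collecting the terms of greatest growth gives

$$
F(m)=m^{A}(\log m)^{J}\Big(\sum_{v=1}^{V}a_vm^{i\tau_v}+o(1)\Big),
$$

with $A$ real, $V\ge1$, all $a_v\ne0$, and distinct real $\tau_v$.

The logarithmic mean over $m$ of $|\sum_va_vm^{i\tau_v}|^2$ is $\sum_v|a_v|^2>0$. So $F(m)\ne0$ for infinitely many $m$, which proves algebraic independence over $\mathcal K$.

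If all exponents are real, then $V=1$, so $F(m)\ne0$ for all large $m$. This completes the proof of Theorem 3. The Corollary is the case $\beta=0$, $p=1,3,5,\dots$. ∎

## References

* [Ba] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations*, Springer, 2000.
* [BC] S. Bettin and J. B. Conrey, Period functions and cotangent sums, *Algebra Number Theory* 7 (2013).
* [BGKL] J. Bell, S. Gerhold, M. Klazar and F. Luca, Non-holonomicity of sequences defined via elementary functions, arXiv:math/0605142.
* [BHS] J. Brauchart, D. Hardin and E. Saff, The Riesz energy of the $N$th roots of unity: an asymptotic expansion for large $N$, *Bull. Lond. Math. Soc.* 41 (2009).
* [Bl] I. V. Blagouchine, On a generalization of Watson's trigonometric sum (on Dowker's sum of order one half), *Integers* 25 (2025), A30.
* [BM] I. V. Blagouchine and E. Moreau, On a finite sum of cosecants appearing in various problems, arXiv:2312.16657.
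* [BR] A. Bayad and S. E. Rihane, Finite cotangent power sums weighted by additive characters with application to mean values of additive-and-multiplicatively twisted $L$-functions, arXiv:2611.01801.
* [Do] J. S. Dowker, On Verlinde's formula for the dimensions of vector bundles on moduli spaces, *J. Phys. A* 25 (1992).
* [FK] F. Friedli and A. Karlsson, Spectral zeta functions of graphs and the Riemann zeta function in the critical strip, *Tohoku Math. J.* 69 (2017).
* [IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS, 2004.
* [JKS] J. Jorgenson, A. Karlsson and L. Smajlović, The resolvent kernel on the discrete circle and twisted cosecant sums, arXiv:2305.00202.
* [KM] A. Karlsson and D. Müller, A discrete approach to Dirichlet $L$-functions, their special values and zeros, arXiv:2512.01779.
* [LX] J. Liu and G. Xin, Root-of-unity weighted trigonometric power sums: a constant term approach, arXiv:2607.29130.
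* [LZ] J. Lewis and D. Zagier, Period functions for Maass wave forms I, *Ann. of Math.* 153 (2001).
* [MCNN] T. Michelitsch, B. Collet, A. Nowakowski and F. Nicolleau, Fractional Laplacian matrix on the finite periodic linear chain and its periodic Riesz fractional derivative continuum limit, arXiv:1412.5904.
* [MS] C. Mitschi and D. Sauzin, *Divergent Series, Summability and Resurgence I*, Lecture Notes in Math. 2153, Springer, 2016.
* [Wa] G. N. Watson, The sum of a series of cosecants, *Philos. Mag.* 31 (1916).
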